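\documentclass{amsart}
\usepackage[round,authoryear]{natbib}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mP}{\mathfrak{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

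\begin{document}

\title[Quaternions and a generalized Fermat equation]{Hamilton's quaternions and\\
the generalized Fermat equation $x^{2\ell}+y^{2m}=z^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$, $m\ge5$ and $3\le p\le13$ be primes. Anni and Siksek showed that
$x^{2\ell}+y^{2m}=z^p$ has no non-trivial primitive solutions, leaving aside
the exponent $7$ when $p=13$. We give a shorter proof, which needs no computer
and also covers that exponent. Irreducibility for the Frey curve is read off
from the first term of a $2$-adic logarithm. The computation and elimination
of Hilbert newforms is replaced by an argument on a Bruhat--Tits tree, based
on seven representations of $p$ or $2p$ as a sum of three squares.
\end{abstract}
\maketitle

\section{Introduction}

An integer solution of the \textbf{generalized Fermat equation} $x^p+y^q=z^r$
is \textbf{primitive} when $\gcd(x,y,z)=1$, and \textbf{non-trivial} when
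$xyz\ne0$. For fixed exponents with $1/p+1/q+1/r<1$ there are finitely many
primitive solutions \citep{DG}, and all are expected to be trivial once
$p,q,r\ge3$. The known cases are surveyed by \citet{BCDY} and \citet{RG}.
This paper gives a new proof of the following result.

\begin{thm}\label{thm:1}
Suppose $p\in\{3,5,7,11,13\}$ and $\ell$, $m\ge5$ are primes. Then
\begin{equation}\label{eqn:main}
x^{2\ell}+y^{2m}=z^p
\end{equation}
has no primitive solution other than $(\pm1,0,1)$ and $(0,\pm1,1)$.
\end{thm}

Under the extra hypothesis that $\ell,m\ne7$ when $p=13$, this is Theorem~1 of
\citet{AS}. That hypothesis was removed by \citet[Corollary 8.2]{BCDDF}, and
\citet{MJ} treated $p=17$ for $\ell,m\ne5$. Both later papers build on the
original proof, and all three depend on machine computation.

Anni and Siksek attach to a solution a Frey curve over a real cyclotomic
field, by a descent modelled on those of \citet{Bennett} and \citet{Freitas}.
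We keep their descent and, up to twist, their curve
(Sections~\ref{sec:descent} and~\ref{sec:Frey}), proving what we need about
them. The three remaining steps are done differently.

\emph{Irreducibility.} The original proof uses a computation with units,
torsion bounds over fields of degrees $2$, $3$ and $5$, gonalities of modular
curves, and Mordell--Weil computations over number fields. We observe instead
that an isogeny would give a point on a modular curve that is $2$-adically
very close to a cusp, in a known direction. The first term of its logarithm
then contradicts the vanishing of a Mordell--Weil rank
(Section~\ref{sec:irred}). This is a form of the method of \citet{Mazur78} and
\citet{Kamienny}, which \citet{NT} apply at an inert prime for large $\ell$.
Knowing the direction lets us dispense with a formal immersion criterion and
reach every $\ell\ge5$. The use of $X_0(20)$, and the test modulo $2$ that
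ends Lemma~\ref{lem:five}, are adapted from \citet{AS}.

\emph{Modularity.} The same argument excludes $5$-isogenies whatever the value
of $\ell$, so a theorem of \citet{Thorne} applies directly
(Section~\ref{sec:ll}). Thus we need neither the Skinner--Wiles theorem nor
the modularity theorem over real abelian fields of \citet{AS}, and we do not
reprove the latter.

\emph{Elimination.} The original proof computes twelve classes of Hilbert
newforms, over fields of degree up to $6$, and sieves them at auxiliary
primes. We use only the primes above $2$ and $p$. There the Frey curve
prescribes the local behaviour of the newform, signs included, and we show
that no newform behaves in this way
(Sections~\ref{sec:quat}--\ref{sec:final}). Passing to a definite quaternion
algebra and its tree is a standard technique; see \citet{DV} and \citet{MT}
for algorithms based on it. In our situation the quotient of the tree has at
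most three vertices, and is found from Table~\ref{table1}.

Besides modularity and level lowering, the deep results we quote are the
theorem of Darmon--Merel and Poonen (for $\ell=p$, as in the original proof),
finiteness theorems of Mazur and Kato, local--global compatibility, and the
Jacquet--Langlands correspondence. The theorems of Mazur and Kato already
underlie the torsion bounds mentioned above, and the Jacquet--Langlands
correspondence underlies the newform computations. Every calculation below can
be checked by hand.

\section{The Descent}\label{sec:descent}

The primitive solutions with $xyz=0$ are those listed in Theorem~\ref{thm:1}.
From now on $(x,y,z)$ is a non-trivial primitive solution. Working modulo $4$
shows that exactly one of $x$, $y$ is even, and by symmetry we take it to be
$x$. For $r\ge4$ the equation $X^r+Y^r=Z^2$ has no non-trivial primitive
solution \citep{DM,Poonen}. As $z^p-x^{2\ell}$ is a square, it follows that
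$\ell\ne p$.

Put $d=(p-1)/2$, $\zeta=e^{2\pi i/p}$ and $\theta_j=\zeta^j+\zeta^{-j}$.
Recall that $\theta_1,\dots,\theta_d$ form a $\Z$-basis for the integers of
$\Q(\theta_1)$, and that
\[
\theta_j\theta_k=\theta_{j+k}+\theta_{j-k},\qquad
\sum_{j=1}^d\theta_j=-1,\qquad \prod_{j=1}^d(2-\theta_j)=p .
\]
For $0\le j<k\le d$ the number
$\theta_k-\theta_j=\zeta^{-k}(1-\zeta^{k+j})(1-\zeta^{k-j})$ generates the
unique prime of $\Q(\theta_1)$ above $p$.

The Gaussian integers $x^\ell\pm y^mi$ are coprime, so
$x^\ell+y^mi=(a+bi)^p$ and $z=a^2+b^2$ for some coprime $a,b\in\Z$. In
$2x^\ell=\prod_{j \bmod p}\bigl((a+bi)+\zeta^j(a-bi)\bigr)$ we multiply
together the factors indexed by $\pm j$, and obtain
\begin{equation}\label{eqn:factor}
x^\ell=a\prod_{j=1}^d\bigl(4a^2-(2-\theta_j)z\bigr)=(-1)^d\,p\,a\,u_1\cdots u_d,
\qquad u_j=z-\frac{4a^2}{2-\theta_j}.
\end{equation}

\begin{lem}\label{lem:descent}
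\begin{enumerate}
\item[(i)] $\ord_2(a)$ is a positive multiple of $\ell$.
\item[(ii)] $p\mid x$ if and only if $p\mid a$, and then
$\ord_p(a)\equiv-1\pmod\ell$.
\item[(iii)] A prime $\fq\nmid2p$ of $\Q(\theta_1)$ divides at most one of
$a,u_1,\dots,u_d$, and does so to a power divisible by $\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
The $u_j$ are prime to $2$ because $z$ is odd, and this gives (i). By
\eqref{eqn:factor}, $x^\ell\equiv a\pmod p$. If $p\mid a$ then $p\nmid z$, so
the $u_j$ are prime to $p$, which gives (ii). Finally, away from $2p$, each
$u_j-u_k$ with $j\ne k$ is a unit times $a^2$, while $u_j\equiv z\pmod a$ and
$\gcd(a,z)=1$. This gives (iii).
\end{proof}

\section{The Frey Curve}\label{sec:Frey}

For $p\ge5$ let $K=\Q(\theta_1)$. Take $k=2$ if $p\le11$ and $k=5$ if $p=13$,
and set
\[
u=u_1,\qquad v=u_k,\qquad w=\frac1{2-\theta_1}-\frac1{2-\theta_k},
\qquad\text{so that}\quad v-u=4wa^2 .
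\]
For $p=3$ let $K=\Q(\sqrt3)$, choose the sign of $y$ so that
$b\equiv1\pmod4$, and set $u,v=b\pm a/\sqrt3$, so that $uv=u_1$. In all cases
the Frey curve is
\[
E\;:\;Y^2=X(X-u)(X-v),
\]
with invariants
\[
c_4=16(u^2-uv+v^2),\quad c_6=32(u+v)(2u-v)(u-2v),\quad
\Delta=16u^2v^2(u-v)^2 .
\]
(For $p=3$ it is a twist of the classical Frey curve with
$j=1728z^3/x^{2\ell}$.)

Let $F$ be the largest subfield of $K$ of odd degree. Its degree is
$n=1,1,3,5,3$ for $p=3,5,7,11,13$. If $F\ne K$ then $[K:F]=2$ and $u$, $v$ are
conjugate over $F$. Hence $E$ is always defined over $F$. The prime $p$ is
totally ramified in $K$; write $\mP$ and $\fp$ for the primes of $K$ and $F$
above it. Note that $w$ generates $\mP^{-1}$. The prime $2$ is inert in $K$
for $p\ge5$, since it generates $\F_p^\times/\{\pm1\}$, and it is ramified for
$p=3$. We write $K_{(2)}$ and $F_{(2)}$ for the completions at the unique
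prime above $2$.

\begin{lem}\label{lem:Frey}
At each prime $\fq\nmid2p$ of $F$ the above model is minimal and semistable,
and $\ell\mid\ord_\fq(\Delta)$. At $2$ the reduction is multiplicative, and
the Tate parameter $q\in F_{(2)}$ satisfies $\ord_2(q)\ge4$ and
$\ell\nmid\ord_2(q)$. If $p\ge5$ then the reduction at $2$ is split, and
\begin{equation}\label{eqn:q}
q=\frac{a^4}{16z^2}\,w^2\bigl(1+O(2^{12})\bigr),\qquad \ord_2(q)\ge16 .
\end{equation}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:descent}(iii) the numbers $u$, $v$, $u-v$ are pairwise
coprime away from $2p$, and the first assertion follows. Recall that if
$\ord_2(j)<0$ then $E$ is the twist by $-c_4/c_6$ of the Tate curve with
parameter $q=j^{-1}+744j^{-2}+\cdots$ \citep[Section V.5]{Silverman}.

For $p\ge5$ we have $u\equiv v\equiv z\pmod{2^{12}}$ and $z\equiv1\pmod8$.
This gives \eqref{eqn:q}, with $\ord_2(q)=4\ord_2(a)-4$. It also shows that
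$c_4/16$ and $-c_6/64$ are $1$ modulo $8$, and so are squares. For $p=3$ we
find $\ord_2(q)=2\ord_2(a)-6$ and
$-4c_4/c_6=z/(b^3-3a^2b)\equiv1\pmod4$, so the twist is unramified.
\end{proof}

\noindent\textbf{Case I: $p\nmid x$.}

\begin{lem}\label{lem:caseI}
Suppose $p\nmid x$. If $p=7$ or $11$, the twist of $E$ by $-p$ has good
reduction at $\fp$. If $p=3$, $5$ or $13$, the conductor exponent at $\fp$ is
$2$, and inertia acts on $E[\ell]$ through a cyclic group of order $4$. If
$p=13$, then $E$ has good reduction over $\Q_{13}(\zeta)$, with trace of
Frobenius $6$.
\end{lem}
\begin{proof}
Each of $u$, $v$, $u-v$ has valuation $-1$ at $\mP$. So for every uniformizer
$c$ of $K_\mP$ the twist $Y^2=X(X-cu)(X-cv)$ has good reduction. This settles
$p=7,11$, where $\ord_\mP(p)$ is odd. In the other cases $E$ acquires good
reduction over an extension of $F_\fp$ with ramification index $4$, and no
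smaller index will do because $\ord_\fp(\Delta)=-3$.

For $p=13$ take $c=(\theta_1-2)/4a^2$, which is a square in $\Q(\zeta)$. Then
$cu_j\equiv(2-\theta_1)/(2-\theta_j)\equiv j^{-2}\pmod\mP$. The reduction is
therefore $Y^2=X^3-X$, which has $8$ points over $\F_{13}$.
\end{proof}

\noindent\textbf{Case II: $p\mid x$.}

\begin{lem}\label{lem:caseII}
Suppose $p\mid x$. Then $E$ has multiplicative reduction at $\fp$, split if
$p\ge5$, and $\ell\nmid\ord_\fp(\Delta)$.
\end{lem}
\begin{proof}
For $p\ge5$ the model reduces to $Y^2=X(X-b^2)^2$, whose node has slopes
$\pm b$, and $\ord_\mP(\Delta)=4d\ord_p(a)-2\equiv-2p\pmod\ell$. For $p=3$ it
reduces to $Y^2=X(X-b)^2$, and
$\ord_3(\Delta)=2\ord_3(a)-1\equiv-3\pmod\ell$.
\end{proof}

\section{Irreducibility of $\overline\rho_{E,\ell}$}\label{sec:irred}

Let $A$ be a quotient of $J_0(N)$, and map $X_0(N)$ to $A$ by sending the cusp
$\infty$ to $0$. Suppose that an invariant differential on $A$ pulls back to
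the differential of a newform with coefficients $a_1=1,a_2,\dots$, viewed in
$\overline\Z_2$. Integrating it gives a homomorphism
$\log:A(\overline\Q_2)\to\overline\Q_2$, which kills torsion. For
$\ord_2(s)>0$ we have
\begin{equation}\label{eqn:log}
\log P=\sum_{r\ge1}\frac{a_r}{r}s^r
\qquad\text{at}\qquad P=(\mathbb G_m/s^\Z,\ \bmu_N).
\end{equation}
Indeed, the Tate curve is a $\Z_2[[s]]$-point of the smooth locus of $X_0(N)$.
Its image in the N\'eron model of $A$ vanishes at $s=0$, and so lies in the
formal group, where $\log$ is computed by termwise integration.

\begin{lem}\label{lem:large}
If $\ell\ge7$ then $E$ has no $K$-rational subgroup of order $\ell$.
\end{lem}
\begin{proof}
Let $N=2\ell$ if $\ell=7$ or $13$, and $N=\ell$ otherwise. Then $J_0(N)$ has a
non-zero quotient $A$ with $A(\Q)$ finite: an elliptic curve of conductor $14$
or $26$ \citep{Cremona}, or the Eisenstein quotient
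\citep[Theorem 4]{Mazur77}. Choose a newform belonging to $A$.

Suppose the subgroup exists. As $\ell\nmid\ord_2(q)$, the only subgroup of
order $\ell$ stable under inertia at $2$ is $\bmu_\ell$. Since
$E[2]\subset E(K)$, we get a point $P=(E,\bmu_N)\in X_0(N)(K)$. The sum of its
conjugates lies in $A(\Q)$, so its logarithm is zero. There is only one prime
of $K$ above $2$, and thus \eqref{eqn:log} gives
\[
\sum_{r\ge1}\frac{a_r}{r}\Tr_{K_{(2)}/\Q_2}(q^r)=0 .
\]
If $p=3$ then $q\in16\Z_2$ and the first term dominates, which is absurd. If
$p\ge5$, divide by $a^4/16z^2$ and use \eqref{eqn:q} to obtain
$\Tr_{K/\Q}(w^2)\equiv0\pmod{2^{12}}$. Now $pw^2$ is a totally positive
algebraic integer. Every conjugate of $w$ has absolute value less than $5$,
because $2-\theta_j\ge4\sin^2(\pi/13)>1/5$. Hence
$0<\Tr(pw^2)<13\cdot6\cdot25<2^{12}$, a contradiction.
\end{proof}

For isogenies of degree $5$ we use the elliptic curve $X_0(20)$ and the
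following result \citep[Corollary 14.3]{Kato}.

\begin{thm}[Kato]
Let $A/\Q$ be an elliptic curve, $K/\Q$ a finite abelian extension, and $\chi$
a character of $\Gal(K/\Q)$. If $L(A,\chi,1)\ne0$ then the $\chi$-eigenspace
of $A(K)\otimes\C$ is zero.
\end{thm}

\begin{lem}\label{lem:20}
Let $P\in X_0(20)(K)$. If $p=3$ then $P$ is torsion. If $p\ge7$ then
$\sigma^2P-P$ is torsion for all $\sigma\in\Gal(K/\Q)$.
\end{lem}
\begin{proof}
The newform of level $20$ is $f(\tau)=g(2\tau)$, where
$g(\tau)=\eta(\tau)^2\eta(5\tau)^2$. It is positive on the imaginary axis, so
$L(f,1)\ne0$. It remains to prove that $L(f,\chi,1)\ne0$ when $\chi$ is the
quadratic character of conductor $12$, or an even character of conductor $7$,
$11$ or $13$ and order greater than $2$. For $r\in\Q$ define the modular
symbol
\[
M(r)=\int_0^\infty\operatorname{Re}g(r+it)\,dt\Big/\int_0^\infty g(it)\,dt .
\]
By Birch's formula, if $\chi$ is even of conductor $N>1$ then
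$L(f,\overline\chi,1)$ is a non-zero multiple of
$S(\chi)=\sum_{0<j<N/2}\chi(j)M(2j/N)$.

The substitution $\tau\mapsto\tau+1$ negates $g\,d\tau$. So do the involutions
$-1/(5\tau)$ and $(2\tau-1)/(5\tau-2)$: they multiply $g\,d\tau$ by a constant
because $g^2$ spans $S_4(\Gamma_0(5))$, and the constant is $-1$ because $g$
does not vanish at their fixed points. It follows, in turn, that
\begin{gather*}
M(0)=1,\qquad M(-r)=M(r)=-M(r+1),\qquad M(1/2)=0,\\
M(r)+M\Bigl(\frac1{5r}\Bigr)=1,\qquad
M(r)+M\Bigl(\frac{2r-1}{5r-2}\Bigr)=M(2/5)=1 .
\end{gather*}
In the table below $r'$ is $1/(5r)$ or $(2r-1)/(5r-2)$, and $M(r)=1-M(r')$ is
obtained from earlier values.
\[
\begin{array}{c|cccccccccc}
r&1/3&1/5&1/4&1/6&1/10&3/10&1/7&2/7&3/7&1/11\\
r'&1&1&4/5&6/5&2&4/5&7/5&3/4&-1&11/5\\
M(r)&2&2&3&3&0&3&2&4&2&-1\\ \hline
r&2/11&3/11&4/11&5/11&1/13&2/13&3/13&4/13&5/13&6/13\\
r'&11/10&5/7&3/2&-1/3&13/5&13/10&7/11&5/6&3&-1/4\\
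M(r)&1&5&1&-1&2&4&2&4&2&-2
\end{array}
\]
For $N=12$ we get $S(\chi)=M(1/6)-M(5/6)=6$. For $N=7$, $11$, $13$ the
sequences $M(2j/N)$ are
\[
(4,-2,-2),\qquad(1,1,1,-5,1),\qquad(4,4,-2,-2,-2,-2),
\]
so $S(\chi)=6$, $-6\chi(4)$, $6+6\chi(2)$ respectively. The last vanishes only
for quadratic $\chi$, as $2$ is a primitive root modulo $13$.
\end{proof}

\begin{lem}\label{lem:five}
If $p\ne5$ then, for every $\ell$, the curve $E$ has no $K$-rational subgroup
of order $5$.
\end{lem}
\begin{proof}
Suppose $C$ is such a subgroup. Put $E_1=E$ if $C=\bmu_5$ in the Tate
uniformization at $2$, and $E_1=E/C$ otherwise. In both cases the subgroup
$\bmu_5$ of $E_1$ is $K$-rational; in the second it is $E[5]/C$. As
$E_1[2]\subset E_1(K)$, the Tate parameter of $E_1$ is $s^2$ for some
$s\in K_{(2)}$, and $q=s^2$ or $s^{10}$. The curve $E_2=E_1/\langle s\rangle$
is defined over $K$ and has parameter $s$. Its subgroup $\bmu_{20}$ is the
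preimage of $\bmu_{10}$ under the dual isogeny $E_2\to E_1$, and so is
$K$-rational. Thus $P=(E_2,\bmu_{20})\in X_0(20)(K)$. The coefficients of $f$
of even index vanish, so \eqref{eqn:log} reads
\[
\log P=s\bigl(1+O(s^2)\bigr)\ne0 .
\]
For $p=3$ this contradicts Lemma~\ref{lem:20}.

Let $p\ge7$, and write $[t]$ for the class of $t/2^{\ord_2(t)}$ modulo $2$.
The logarithm on $X_0(20)$ is defined over $\Q_2$, so by Lemma~\ref{lem:20}
the square of Frobenius fixes $\log P$. Hence $[s]\in\F_4$, and so
$[q]\in\F_4$. But $q$ lies in $F_{(2)}$, which has odd degree. Therefore
$[q]=1$, and $w\equiv1\pmod2$ by \eqref{eqn:q}. Clearing denominators gives
\[
\theta_1+\theta_{k-1}+\theta_k+\theta_{k+1}\equiv0\pmod2 .
\]
This is false, since $\theta_1,\dots,\theta_d$ is an integral basis and
$2\le k<d$.
\end{proof}

\section{Level Lowering, and Proof of Theorem~\ref{thm:1} for $p=3$}\label{sec:ll}

We quote \citet[Theorem 1.1]{Thorne}, and a special case of
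\citet[Theorem 7]{FS}, which assembles work of Fujiwara, Jarvis and Rajaei
extending that of Ribet.

\begin{thm}[Thorne]\label{thm:Thorne}
Over a totally real field not containing $\sqrt5$, an elliptic curve without a
rational $5$-isogeny is modular.
\end{thm}

\begin{thm}[Level lowering]\label{thm:ll}
Let $\cE$ be a modular elliptic curve over a totally real field $F$, with
minimal discriminant $\mathcal D$, and let $\ell\ge5$ be a prime unramified in
$F$. Suppose that $\overline\rho_{\cE,\ell}$ is irreducible, and that at each
$\fq\mid\ell$ the curve is semistable with $\ell\mid\ord_\fq(\mathcal D)$. Let
$\cN$ be the conductor of $\cE$ divided by all multiplicative primes $\fq$
with $\ell\mid\ord_\fq(\mathcal D)$. Then
$\overline\rho_{\cE,\ell}\sim\overline\rho_{\ff,\lambda}$ for a Hilbert
newform $\ff$ of parallel weight $2$, trivial character and level $\cN$, and a
prime $\lambda\mid\ell$ of its coefficient field.
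\end{thm}

Our curve $E/F$ is modular: by \citet{BCDT} if $F=\Q$, and by
Lemma~\ref{lem:five} and Theorem~\ref{thm:Thorne} otherwise. As $\ell\ne p$,
Lemmas~\ref{lem:large} and~\ref{lem:five} show that $\overline\rho_{E,\ell}$
is irreducible. Let $\cE$ be the twist of $E$ by $-p$ if $p\in\{7,11\}$ and
$p\nmid x$, and let $\cE=E$ otherwise. By Section~\ref{sec:Frey} and
Theorem~\ref{thm:ll} we obtain a newform $\ff$ over $F$ of level
\[
\cN=\begin{cases}
2\fp&\text{if $p\mid x$},\\
2\OO_F&\text{if $p\nmid x$ and $p=7,11$},\\
2\fp^2&\text{if $p\nmid x$ and $p=3,5,13$}.
\end{cases}
\]
For $p=3$ it is a classical newform of weight $2$ and level $6$ or $18$. Since
$X_0(18)$ has genus $0$, this proves Theorem~\ref{thm:1} for $p=3$.

From now on $p\ge5$, and $\pi$ is the automorphic representation generated by
$\ff$. For $\fq\nmid\ell$, the component $\pi_\fq$ corresponds under the local
Langlands correspondence to the restriction of $\rho_{\ff,\lambda}$ to a
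decomposition group at $\fq$ \citep{Carayol}. If $\fq\,\|\,\cN$ then $\pi_\fq$
is the twist of the Steinberg representation by an unramified character
$t\mapsto\epsilon_\fq^{\ord_\fq(t)}$ with $\epsilon_\fq=\pm1$.

\begin{lem}\label{lem:signs}
If $p\mid x$ then $\epsilon_\fp=1$. Moreover $\epsilon_2=1$, except when
$p=11$ and $p\nmid x$, in which case $\epsilon_2=-1$.
\end{lem}
\begin{proof}
Let $\fq\,\|\,\cN$. Then $\ell\nmid\ord_\fq(\mathcal D)$, so $\cE[\ell]$ is
ramified at $\fq$ and its inertia coinvariants form a line. Frobenius acts on
this line by $1$ if the reduction is split and by $-1$ if not. Computed from
$\ff$, it acts by $\epsilon_\fq$. As $\ell$ is odd, $\epsilon_\fq=1$ exactly
when $\cE$ is split at $\fq$. Now apply Lemmas~\ref{lem:Frey}
and~\ref{lem:caseII}, noting that $-7$ is a square in $\Q_2$, whereas $-11$ is
not a square in any extension of $\Q_2$ of odd degree.
\end{proof}

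\section{Quaternionic Preliminaries}\label{sec:quat}

For a commutative ring $R$ let $H(R)=R+R\bi+R\bj+R\bk$ be Hamilton's
quaternions over $R$, with reduced norm $\nrd$ and reduced trace $\trd$. Put
\[
\Gamma=H\bigl(\OO_F[\tfrac1{2p}]\bigr)^\times,\qquad G=\PGL_2(F_\fp).
\]
Fix an isomorphism $H(\Z_p)\cong M_2(\Z_p)$. It induces a map $\Gamma\to G$
that commutes with the action of $\Gal(F/\Q)=\Gal(F_\fp/\Q_p)$.

\begin{lem}\label{lem:JL}
The representation $\pi_\fp$ is realized, under right translation, on a space
of functions $\phi:G\to\C$ satisfying
\begin{equation}\label{eqn:aut}
\phi(\gamma g)=\epsilon_2^{\,\ord_2(\nrd\gamma)}\,\phi(g)\qquad(\gamma\in\Gamma).
\end{equation}
\end{lem}
\begin{proof}
Since $[F_{(2)}:\Q_2]$ is odd, $H(F)$ ramifies exactly at $2$ and the real
places. There $\pi$ is a discrete series representation, so it transfers to
$H(F)^\times$ \citep{JL}. The transfer is trivial at the real places, is the
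character $\epsilon_2^{\ord_2(\nrd)}$ at $2$, and agrees with $\pi$ elsewhere.
Its vectors fixed by $U=\prod_{\fq\nmid2p}H(\OO_\fq)^\times$ form a copy of
$\pi_\fp$.

The field $\Q(\zeta)$ has class number $1$ \citep[Theorem 11.1]{Washington}
and is totally ramified over $F$ at $\fp$, so $F$ has narrow class number $1$.
By strong approximation \citep[Chapter 28]{Voight},
\[
H(\mathbb A_F)^\times=H(F)^\times\cdot H(F_\fp)^\times\,
H(F_{(2)})^\times\,H(F\otimes\mathbb R)^\times\,U .
\]
Hence these vectors are determined by their restrictions to $H(F_\fp)^\times$,
and the restrictions satisfy \eqref{eqn:aut}.
\end{proof}

The group $G$ acts on the $(p+1)$-regular tree of homothety classes of
lattices in $F_\fp^2$ \citep[Chapter II]{Serre}. Let $o$ be the class of
$\OO_\fp^2$. The vertices at distance $r$ from $o$ are the points of
$\mathbb P^1(\OO_F/\fp^r)$, and a step towards $o$ is reduction modulo
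$\fp^{r-1}$. Write $(A,B,C)$ for $A\bi+B\bj+C\bk$. Sending a nilpotent matrix
to its image identifies the conic $A^2+B^2+C^2=0$ with $\mathbb P^1$, so we
may label vertices by points of this conic.

If $\gamma=(A,B,C)\in\Gamma$, then $\gamma o$ is the point $(A:B:C)$ modulo
$\fp^r$, where
\[
r=\ord_\fp(\nrd\gamma)-2\min(\ord_\fp A,\ \ord_\fp B,\ \ord_\fp C).
\]
As $\gamma^2$ is a scalar, $\gamma$ exchanges $o$ and $\gamma o$. So
\emph{if $r$ is odd, $\gamma$ reverses the middle edge of the path from $o$ to
$\gamma o$.} We call an edge \textbf{reversible} if some element of $\Gamma$
reverses it. Table~\ref{table1} lists the elements we need. For $p=13$ it uses
$\xi_1=\theta_1+\theta_5$, $\xi_2=\theta_2+\theta_3$,
$\xi_3=\theta_4+\theta_6$, which satisfy
\[
\xi_1+\xi_2+\xi_3=-1,\qquad\xi_1^2=4+\xi_2+2\xi_3,\qquad\xi_1\xi_2=\xi_2-1
\]
and the cyclic permutations of these relations. They are the roots of
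$X^3+X^2-4X+1$, of discriminant $169$, so their differences have norm $\pm13$.

\begin{table}[ht]
\[
\begin{array}{|c|l|c|c|}\hline
p&\text{element of $\Gamma$}&\nrd&r\\ \hline
5&\gamma_0=(0,\ 1,\ 2)&5&1\\ \hline
7&\gamma_0=(\theta_1-\theta_2,\ \theta_2-\theta_3,\ \theta_3-\theta_1)&14&1\\ \hline
11&\gamma_1=(2-\theta_1,\ \theta_2-\theta_4,\ 2+\theta_1-\theta_2-\theta_4)&22&3\\
&\gamma_2=(1,\ 1,\ -3)&11&5\\ \hline
13&\gamma_0=(\xi_1-\xi_2,\ \xi_2-\xi_3,\ \xi_3-\xi_1)&26&1\\
&\gamma_1=(\xi_1-\xi_2,\ \xi_1-1,\ 2+\xi_1-\xi_3)&26&3\\
&\gamma_2=(0,\ 3,\ 2)&13&3\\ \hline
\end{array}
\]
\caption{Seven sums of three squares.}\label{table1}
\end{table}

Modulo scalars, $1+\bi$ and $1+\bj$ generate the rotation group $S_4$ of the
cube. It fixes $o$, and acts on the conic by permuting the coordinates and
changing their signs. For $p=5,7,11$ it is transitive on the neighbours of
$o$: the orbits of $(0:1:2)$, $(1:2:4)$, $(1:1:-3)$ have sizes $6$, $8$, $12$
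respectively. For $p=13$ there are two orbits, that of $(0:3:2)$, of size $6$,
and that of $(1:3:9)$, of size $8$. The eight edges of the second orbit are
reversible, because the coordinates of $\gamma_0$ have equal valuations.

\begin{lem}\label{lem:tree57}
If $p=5$ or $7$ then $\Gamma$ is transitive on directed edges.
\end{lem}
\begin{proof}
The edges at $o$ form one orbit, $\gamma_0$ reverses one of them, and the tree
is connected.
\end{proof}

\begin{lem}\label{lem:tree}
Let $p=11$ or $13$, and put $\delta=\bi-\bj$ or $\delta=1+\bi$ respectively.
Let $o=o_0,o_1,\dots,o_n=\gamma_2o$ be the path from $o$ to $\gamma_2o$.
\begin{enumerate}
\item[(i)] $\delta$ fixes every $o_j$.
\item[(ii)] Each of the $p-1$ edges at $o_1$ off this path is reversed by a
conjugate of $\gamma_1$ under $\langle\delta\rangle\times\Gal(F/\Q)$.
\item[(iii)] Every vertex is $\Gamma$-equivalent to some $o_j$ with $j<n/2$.
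Every edge is reversible, or equivalent to $o_0o_1$ or $o_1o_2$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) On the conic $\delta$ sends $(A:B:C)$ to $(B:A:C)$, respectively
$(A:-C:B)$. So it fixes $o_0$, and fixes $o_n$, which is $(1:1:-3)$,
respectively $(0:3:2)$, modulo $\fp^n=p\OO_F$. The Galois group fixes the path
too.

(ii) Choose a coordinate $t$ on $\mathbb P^1$ over $\Z_p$ in which $o_n$ is
$t=0$ and $\delta$ is multiplication by a root of unity. This root has order
$2$, respectively $4$, that is, $(p-1)/n$. The neighbours of $o_1$ off the
path are the non-zero $t\in\fp/\fp^2$. As $F_\fp/\Q_p$ is totally and tamely
ramified, its Galois group acts on $\fp/\fp^2$ through the full group of
$n$-th roots of unity. Since $n$ is odd,
$\langle\delta\rangle\times\Gal(F/\Q)$ permutes these neighbours transitively.

It remains to check that $\gamma_1$ and $\gamma_2$ define the same point of
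the conic modulo $\fp$, but not modulo $\fp^2$. For $p=13$ this holds because
$\xi_j\equiv4\pmod\fp$ and $\ord_\fp(\xi_1-\xi_2)=1$. For $p=11$, writing
$\theta=\theta_1$, we have
\[
\gamma_1/(2-\theta)=\bigl(1,\ (\theta+2)(\theta^2-1),\
\theta^3+2\theta^2+\theta+1\bigr)\equiv(1,1,-3)\pmod\fp,
\]
and the second coordinate is $12-19(2-\theta)\not\equiv1$ modulo $\fp^2$.

(iii) By connectedness it suffices to check both assertions for the neighbours
of, and the edges at, the $o_j$ with $j<n/2$. The middle edge of the path is
reversed by $\gamma_2$. With (ii) and the description of the edges at $o$,
this leaves only the edges at $o_2$ for $p=11$.

Here $\gamma_2^2=-11$. The number $c=(\zeta-\zeta^{-1})/\sqrt{-11}$ lies in $F$
and generates $\fp^{-2}$. The quaternion $\beta=(\theta_1+c\gamma_2)/2$, a copy
of $\zeta$, has norm $1$ and belongs to $\Gamma$. Now $c\gamma_2$ reverses
$o_2o_3$ and its norm is a uniformizer. So it maps a lattice $\Lambda$
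representing $o_2$ into itself, and induces on $\Lambda/\fp\Lambda$ a non-zero
nilpotent map with image $o_3$. Thus $\beta$ fixes $o_2$ and acts on
$\Lambda/\fp\Lambda$ as a non-trivial unipotent. It therefore permutes
transitively the eleven neighbours of $o_2$ other than $o_3$, one of which is
$o_1$.
\end{proof}

\section{A closer look at level $2\fp^2$}\label{sec:closer}

In this section $p=5$ or $13$, and $p\nmid x$. The field $L=\Q_p(\zeta)$ is a
totally and tamely ramified cyclic extension of $F_\fp$ of degree $4$. Let
$\psi$ be the character of $F_\fp^\times$ with kernel the norm group of $L$,
normalized by $\psi(2)=i$. By local class field theory, $\psi$ kills every
element whose norm to $\Q_p$ is a power of $p$. On units, $\psi^2$ is the
Legendre symbol $\kappa$. Fix a uniformizer $\varpi$ of $F_\fp$ with
$\psi(\varpi)=1$.

Let $I\subset G$ be the image of the matrices in $\mathrm{GL}_2(\OO_\fp)$ that
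are upper triangular modulo $\fp$. It is the stabilizer of the directed edge
$e$ from $\diag(1,\varpi)o$ to $o$. The edges continuing $e$ without
backtracking are the $h_te$, where $h_t=\mat{\varpi}{t}{0}{1}$ and $t$ runs
through $\OO_\fp/\fp$.

\begin{lem}\label{lem:U}
There are $\alpha\in\C^\times$ and a non-zero function $\phi$ on
$\Gamma\backslash G$ such that
\begin{equation}\label{eqn:U}
\phi(g\iota)=\psi(\iota_{11}/\iota_{22})\,\phi(g)\quad(\iota\in I),\qquad
\sum_{t\bmod\fp}\phi(gh_t)=\alpha\,\phi(g).
\end{equation}
Over $L$ the representation $\rho_{\ff,\lambda}$ is unramified, with trace of
Frobenius $\alpha+p/\alpha$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:caseI}, wild inertia at $\fp$ acts trivially in
$\overline\rho_{\ff,\lambda}$, and hence in $\rho_{\ff,\lambda}$ since
$\ell\ne p$. A generator of tame inertia has eigenvalues $c^{\pm1}$ that
reduce to primitive fourth roots of unity. It is conjugate to its $p$-th
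power, so $c^p=c^{\pm1}$, and the sign is $+$ because $p\equiv1\pmod4$. As
$\ell\nmid p-1$, it follows that $c$ has order $4$. Frobenius commutes with
the image of this generator, so the local representation is a sum of two
characters.

Thus $\pi_\fp$ is the principal series induced from
$(\psi\nu,\psi^{-1}\nu^{-1})$ for some unramified $\nu$, and the last
assertion holds with $\alpha=\sqrt p\,\nu(\varpi)$. In the induced model, the
vectors transforming under $I$ as in \eqref{eqn:U} form a line, stable under
$\sum_th_t$, and they are supported on the product of the Borel subgroup and
$I$. Evaluation at the identity shows that the eigenvalue is
$p\cdot p^{-1/2}\nu(\varpi)=\alpha$. Now apply Lemmas~\ref{lem:signs}
and~\ref{lem:JL}.
\end{proof}

\begin{lem}\label{lem:alpha}
In Lemma~\ref{lem:U} we must have $p=13$ and $\alpha=2\pm3i$.
\end{lem}
\begin{proof}
Whether $\phi(g)=0$ depends only on the $\Gamma$-orbit of the edge $ge$, so we
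may speak of $\phi$ vanishing on an edge. Suppose $1+\bi$ fixes $ge$. Then
$\iota=g^{-1}(1+\bi)g\in I$, and $\iota_{11}/\iota_{22}$ has order $4$ modulo
$\fp$. As $p\equiv5\pmod8$ this is a non-square, so $\phi(g)=0$. For $p=5$ the
element $1+\bi$ fixes the edge from $o$ to $(0:1:2)$, and
Lemma~\ref{lem:tree57} gives $\phi=0$. Hence $p=13$. By Lemma~\ref{lem:tree},
$\phi$ is non-zero either on the orbit of eight edges directed into $o_0$, or
on one of the twelve edges off the path directed into $o_1$.

Write $\gamma_0=(A,B,C)$. The numbers $13$, $A^2$, $B^2$, $C^2$ lie in the
kernel of $\psi$, since their norms are powers of $13$.

\medskip

\noindent\textbf{Edges into $o_0$.} Let $ge$ be the edge from $\gamma_0o$ to
$o$, and suppose $\phi(g)\ne0$. A Sylow $2$-subgroup of $S_4$ is simply
transitive on the orbit of size $8$. So the edges continuing $ge$ are six on
which $\phi$ vanishes, and the seven edges $\beta ge$ with
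\[
\beta=h\gamma_0,\qquad h=\bi,\ \bj,\ \bk,\ 1+\bi,\ 1-\bi,\ \bj+\bk,\ \bj-\bk .
\]
For each of these, $g^{-1}\beta g=h_t\iota$ with $\iota\in I$. Taking trace
and determinant gives
$\varpi\trd(\beta)^2/\nrd(\beta)\equiv\iota_{22}/\iota_{11}\pmod\fp$. As
$\phi(\beta g)=\phi(g)$, we get
\[
\phi(gh_t)=\psi\bigl(\trd(\beta)^2/\nrd(\beta)\bigr)\,\phi(g).
\]
Since $A+B+C=0$, the seven values of $13\trd(\beta)^2/\nrd(\beta)$ are
\[
2A^2,\quad2B^2,\quad2C^2,\quad A^2,\quad A^2,\quad A^2,\quad(B-C)^2=52-3A^2 .
\]
On the last of them $\psi$ takes the value $\psi(-3)=\psi(2^{10})=-1$. So
\eqref{eqn:U} gives $\alpha=3i+3-1=2+3i$.

\medskip

\noindent\textbf{Edges into $o_1$.} Choose $g\in G$ with $go=o_1$ and
$g^{-1}\bi g$ diagonal. Replace $\Gamma$ by $g^{-1}\Gamma g$ and $\phi$ by
$\phi(g\,\cdot)$. The neighbours of $o_1$ become the points $s$ of
$\mathbb P^1(\F_{13})$, those on the path being $0$ and $\infty$. The edge out
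to $s\ne\infty$ is $h_se$, and the edge in from $s$ is $g_se$, where
$g_s=\mat{s}{-1}{1}{0}$. Suppose that the function $\Phi(s)=\phi(g_s)$ on
$\F_{13}^\times$ is non-zero.

Each conjugate of $\gamma_1$ in Lemma~\ref{lem:tree}(ii) has norm $26$ and
diagonal part $A'\bi$, with $A'\in\{A,B,C\}$. Divided by its upper left entry,
it becomes
\[
\beta=\begin{pmatrix}1&-s(1+D)\\1/s&-1\end{pmatrix},\qquad
D=-26/A'^2,\qquad\psi(D)=\psi(-2)=-i .
\]
This matrix reverses an edge at the base vertex and its determinant $D$ is a
uniformizer, so it is integral. Thus $s$ is a unit, the reversed edge is the
one labelled $s$, and all twelve labels occur. From
$\beta h_s=g_s\diag(1,s^2D/\varpi)$ in $G$ we obtain
$\phi(h_s)=i\kappa(s)\Phi(s)$. Moreover, for a unit $t$,
\[
g_rh_t=h_s\begin{pmatrix}1/t&0\\ \varpi&t\end{pmatrix},\qquad s=r-1/t .
\]
The terms of \eqref{eqn:U} with $t\equiv0$ or $s\equiv0$ belong to edges on the
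path, and vanish. Hence
\begin{equation}\label{eqn:conv}
\alpha\,\Phi(r)=i\sum_{s\in\F_{13}^\times}\kappa\bigl(s(r-s)\bigr)\Phi(s).
\end{equation}

The powers of $1+\bi$ are the $\diag(c,1)$ with $c^4=1$, and
$\diag(c,1)g_s=g_{cs}\diag(1,c)$. So $\Phi(8s)=\psi(8)\Phi(s)$, and $\Phi$ is a
combination of the three characters $\chi$ of $\F_{13}^\times$ with
$\chi(2)=i\omega$, $\omega^3=1$. Each $\chi$ is an eigenvector of the right
side of \eqref{eqn:conv}, with eigenvalue $i\sum_s\chi(s)\kappa(s(1-s))$. For
$s=2^0,2^1,\dots,2^{11}$ the values of $\kappa(s(1-s))$ are
\[
0,\ -1,\ 1,\ 1,\ -1,\ 1,\ -1,\ -1,\ -1,\ -1,\ 1,\ 1 .
\]
Therefore $\alpha=i(1-2i-2\omega-2\omega^2)$ for some $\omega$. This is $2-3i$
if $\omega=1$, and $2+3i$ otherwise.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:final}

The case $p=3$ was settled in Section~\ref{sec:ll}. For $p\ge5$ we rule out the
three possible levels in turn.

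\medskip

\noindent\textbf{Level $2\fp$ ($p\mid x$).} By Lemma~\ref{lem:signs},
$\epsilon_2=1$ and $\pi_\fp$ is the untwisted Steinberg representation. Its
Iwahori-fixed vector is negated by an element reversing the corresponding
edge, and it has no spherical vector. So Lemma~\ref{lem:JL} gives a non-zero
$\Gamma$-invariant function $\phi$ on directed edges which changes sign under
reversal, and whose sum over the edges leaving any vertex is zero.

Such a function vanishes on reversible edges. For $p=5,7$ all edges are
reversible. For $p=11,13$, the sum at $o_0$ shows that $\phi(o_0o_1)=0$, and
then the sum at $o_1$ shows that $\phi(o_1o_2)=0$. So $\phi=0$ by
Lemma~\ref{lem:tree}, a contradiction.

\medskip

\noindent\textbf{Level $2\OO_F$ ($p\nmid x$ and $p=7,11$).} The spherical
vector of $\pi_\fp$ gives a non-zero function $\phi$ on vertices satisfying
\eqref{eqn:aut}. If $p=7$ then $\epsilon_2=1$, so $\phi$ is constant by
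Lemma~\ref{lem:tree57}. This is impossible, as $\pi_\fp$ is irreducible and
infinite-dimensional. If $p=11$ then $\epsilon_2=-1$. The element $\delta$ has
norm $2$ and fixes $o_0$, $o_1$, $o_2$, so $\phi$ vanishes at these vertices.
By Lemma~\ref{lem:tree} it vanishes everywhere, a contradiction.

\medskip

\noindent\textbf{Level $2\fp^2$ ($p\nmid x$ and $p=5,13$).} By
Lemmas~\ref{lem:U} and~\ref{lem:alpha} we have $p=13$, and a Frobenius element
over $\Q_{13}(\zeta)$ has trace $\alpha+13/\alpha=4$ in $\rho_{\ff,\lambda}$.
By Lemma~\ref{lem:caseI} its trace on $E[\ell]$ is $6$. Hence $\ell\mid2$,
which is false. Theorem~\ref{thm:1} follows. \qed

\medskip

\noindent\textbf{Remark.} One of the two forms that survive the sieve of
\citet{AS} for $(p,\ell)=(13,7)$ comes from the curve \texttt{26b1}. This curve
has a point of order $7$, so its traces at good primes agree modulo $7$ with
those of a split nodal curve. Its reduction at $13$ is non-split, however, and
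so Lemma~\ref{lem:signs} excludes it at once.

\end{document}
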